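\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{claim}{Claim}
\newcommand{\proof}{\par\noindent{\bf proof:}\par}
\newcommand{\qed}{\par\noindent{\bf QED}\par\medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ns}{N_S}
\newcommand{\nb}{N_B}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\calv}{{\cal V}}
\newcommand{\calb}{{\cal B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Use of Slater Determinants to Calculate\\
Thermal Mean Values and Partition Functions\\
at Nearly Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a quantum algorithm that estimates the partition function of an
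arbitrary $\ns$ dimensional Hamiltonian to relative error $\eps$, and the
thermal mean value of a bounded observable to additive error $\eps$. At
inverse temperature $\beta$, it uses
$\tO(\beta\sqrt{\ns/\eps}+\beta/\eps)$ queries and gates. The best earlier
worst-case bound was $\tO(\beta\sqrt{\ns}/\eps)$. The algorithm has two
parts. The first fills the unknown low-energy levels with fermions, each
fermion being a copy of the whole system, and reads off the contribution of
those levels as a single eigenphase. The second treats the remaining levels
by amplitude estimation. No spectral gap, mixing assumption or quantum RAM
is needed. The speedup uses up to $\tO(1/\eps)$ qubits, and can be traded
against memory. A lower bound shows that the dependence on $\beta$, $\ns$
and $\eps$ is jointly optimal up to logarithmic factors.

\newpage

\section{Introduction}

Consider a Hamiltonian $H$ on $\CC^{\ns}$ with $0\leq H\leq 1$, and let
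\beq
Z=\tr(e^{-\beta H})\;,\qquad \rho=\frac{e^{-\beta H}}{Z}\;.
\eeq
Ref.\cite{Tuc} proposed a quantum algorithm for calculating $Z$ and mean
values $\tr(\Omega\rho)$, but left its error and running time open. For
general $H$, the best bound that we know of today is
$\tO(\frac{\beta}{\eps}\sqrt{\ns/Z})$ for error $\eps$
\cite{AGGW,BCGW}. After the ground energy is shifted to zero, its worst
case is $\tO(\beta\sqrt{\ns}/\eps)$. This is the cost of one Grover-type
preparation of $\rho$, multiplied by the $1/\eps$ rounds of amplitude
estimation. Each of the two factors is optimal by itself. We show that
their product is not, and that the true worst-case cost is
\beq
\beta\left(\sqrt{\frac{\ns}{\eps}}+\frac{1}{\eps}\right)
\label{eq-main}
\eeq
up to logarithmic factors. More generally, we determine the optimal cost
when it is promised that $\|\rho\|\leq 1/D$. The upper bound is
Claim \ref{cl-main} and the lower bound is Claim \ref{cl-lower}.

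The algorithm consists of two sub-algorithms, one for the energy levels of
Boltzmann probability above roughly $1/M$, and one for the rest. Here $M$
is a parameter that we are free to choose.

The first sub-algorithm treats the heavy levels, of which there are $O(M)$.
Their eigenvectors are too long to write down, and need not be separated
from the other levels by a gap. We store them in an antisymmetric state of
$\tO(M)$ copies of the system, in which every heavy level is occupied. We
show how to make this state at cost $\tO(\beta\sqrt{\ns M})$. By the
exclusion principle, a trace over the occupied levels then has no quantum
fluctuations, even for an observable that does not commute with $H$. Phase
estimation reads it to high precision without preparing the state again.

The second sub-algorithm treats the light levels by ordinary amplitude
estimation. Once the heavy levels are gone, it costs only
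$\tO(\frac{\beta}{\eps}\sqrt{\ns/M})$. Taking $M=\min(\ns,1/\eps)$ gives
Eq.(\ref{eq-main}).

The idea of splitting a sum into heavy and light parts is not ours. It
underlies the classical Hutch++ algorithm \cite{Hutch} and the quantum
algorithm of Ref.\cite{AGN} for summing a list of numbers. What is new is a
way to handle the heavy part when the eigenbasis is unknown. The last
section compares our algorithm with these and other earlier ones.

\section{Notation and Standard Tools}
\label{sec-notation}

As in Ref.\cite{Tuc}, $\nb\geq 1$ is the number of qubits of the system and
$\ns=2^{\nb}$. The symbol $\|\cdot\|$ is the operator norm or the Euclidean
norm. Throughout, $\beta\geq 1$, $0<\eps\leq 1/20$, and $\Omega$ is a
Hermitian operator with $\|\Omega\|\leq1$. Any bounded Hamiltonian can be
brought to the form $0\leq H\leq 1$ by a shift and a rescaling of $\beta$.
The maximally entangled state of two copies of the system is
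$\ket{\Phi}=\ns^{-1/2}\sum_x\ket{x}\ket{x}$.

A unitary $U$ is an {\bf $\alpha$-encoding} (or block encoding) of an
operator $X$ if $X=\alpha(\bra{0}\otimes 1)U(\ket{0}\otimes 1)$, where
$\ket{0}$ is a state of some ancilla qubits. We are given 1-encodings $U_H$
of $H$ and $U_\Omega$ of $\Omega$, each with ${\rm poly}(\nb)$ ancillas. A
{\bf query} is one controlled use of $U_H$, $U_\Omega$ or an inverse. The
{\bf cost} of a circuit is its number of queries plus its number of other
one- and two-qubit gates. As usual, the classical calculation of rotation
angles is not counted. The symbol $\tO$ hides a fixed power of the
logarithm of the parameters involved. In the final results this is a fixed
power of $\ln(\ns\beta/\eps)$.

We will use the following known results. In (T1)--(T5), the number of extra
gates is $\tO(1)$ per use of the given circuit.

\begin{enumerate}
\item[(T1)] An $\alpha$-encoding of $X$ and an $\alpha'$-encoding of $X'$,
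used once each, give an $\alpha\alpha'$-encoding of $XX'$, or an
$(\alpha+\alpha')$-encoding of $X+X'$ (Ref.\cite{GSLW}, Lemmas 52, 53).

\item[(T2)] Let $P$ be a real polynomial of degree $d$ with $|P|\leq 1/2$
on $[-1,1]$. Then $O(d)$ uses of a 1-encoding of a Hermitian $X$ give a
1-encoding of $P(X)$ (Ref.\cite{GSLW}, Theorem 56).

\item[(T3)] If $\|X\|\leq 1$, then $O((1+\alpha)\ln\frac{2+\alpha}{\eta})$
uses of an $\alpha$-encoding of $X$ give a 2-encoding of $X$ with error
$\eta$ (Ref.\cite{GSLW}, Theorem 30).

\item[(T4)] If $X$ is Hermitian, then $O(\alpha|t|+\ln\frac1\eta)$ uses of
an $\alpha$-encoding of $X$ implement a controlled $e^{itX}$ with error
$\eta$ (Ref.\cite{LC}; Ref.\cite{GSLW}, Corollary 62).

\item[(T5)] Let $P$ be a projector onto a fixed value of some qubits. Then
$O(1+1/\xi)$ uses of a unitary $U$ and its inverse estimate
$\|PU\ket{0}\|$ to within $\xi$, with probability at least $3/4$
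\cite{BHMT}. By the Hadamard test, the same holds for
${\rm Re}\,\bra{0}U\ket{0}$.

\item[(T6)] A uniformly random Clifford unitary on $\nb$ qubits can be
sampled and implemented with ${\rm poly}(\nb)$ operations \cite{KS}, and
these unitaries form a unitary 2-design \cite{DCEL}.
\end{enumerate}

We will nest these constructions only to a fixed depth. Hence, if each is
carried out with error $\eta$, the error of the whole circuit is at most a
polynomial in its size times a fixed positive power of $\eta$. Taking
$\eta$ to be a small enough inverse power of $\ns\beta/\eps$ makes this
error negligible and affects only the factors hidden by $\tO$. We therefore
analyze the ideal operators. Likewise, the failure probability of an
estimate can be lowered from $1/4$ to $\delta$ by taking the median of
$O(\ln\frac1\delta)$ runs.

Next, we recall some facts about fermions. Take $p$ identical registers,
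and $p$ orthonormal states $v_1,\ldots,v_p$ of one register. Their
{\bf Slater determinant} is
\beq
\ket{\Psi}=\frac{1}{\sqrt{p!}}\sum_{\pi}{\rm sgn}(\pi)
\ket{v_{\pi(1)}}\cdots\ket{v_{\pi(p)}}\;.
\eeq
Up to a phase, it depends only on the {\bf occupied subspace}, which is the
span of the $v_i$. Let $Q$ be the projector onto that subspace. For an
operator $X$ on one register, let $\widehat{X}=\sum_{i=1}^p X_{(i)}$, where
$X_{(i)}$ acts on register $i$.

\begin{enumerate}
\item[(S1)] If $W$ is unitary, $W^{\otimes p}\ket{\Psi}$ is the Slater
determinant with projector $WQW^\dagger$.
\item[(S2)] $\bra{\Psi}\widehat{X}\ket{\Psi}=\tr(QX)$.
\item[(S3)] Fix an orthonormal eigenbasis of a Hermitian $X$. The Slater
determinants of its $p$-element subsets form an orthonormal basis of the
antisymmetric subspace. Each is an eigenvector of $\widehat{X}$, whose
eigenvalue is the sum of the $p$ chosen eigenvalues of $X$.
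\item[(S4)] The Slater determinant of $p$ known computational basis states
can be prepared with $\tO(p)$ gates and qubits, using a sorting network
\cite{Berry}.
\end{enumerate}

Finally, we need smooth energy filters. Call $f:\RR\to\RR$ {\bf tame} if
there is a constant $C\geq1$ such that
\beq
|f^{(k)}(x)|\leq C^{k+1}(k!)^2
\eeq
for all $k\geq0$ and all $x$. Shifts, reflections and sums of tame
functions are tame. By the Leibniz rule, so are products, and so is
$f(x)e^{-cx}$ if $c>0$ and $f$ is a tame function that vanishes for
$x\leq0$.

Let $w(x)=e^{-1/x}$ for $x>0$ and $w(x)=0$ otherwise. Cauchy's estimate on
the circle of radius $x/2$ about $x>0$ gives
$|w^{(k)}(x)|\leq k!\,(2/x)^ke^{-2/(3x)}\leq 3^k(k!)^2$, so $w$ is tame.
Therefore
\beq
\sigma(x)=\frac{\int_{-\infty}^x w(t)w(1-t)\,dt}{\int_0^1 w(t)w(1-t)\,dt}
\eeq
is tame. It is nondecreasing, equals 0 for $x\leq0$, and equals 1 for
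$x\geq1$. We will use only a fixed finite list of tame functions, all built
from $\sigma$.

\begin{claim}\label{cl-filter}
Fix a tame $f$. For any $b\geq1$ and $y\in\RR$, an $O(1)$-encoding of
$f(bH-y)$ can be implemented at cost $\tO(b)$.
\end{claim}
\proof
Jackson's theorem (Ref.\cite{Cheney}, Chapter 4) says that for $d\geq k$, a
function $\phi\in C^k[-1,1]$ is uniformly within
\beq
\left(\frac{\pi}{2}\right)^k
\frac{\max|\phi^{(k)}|}{(d+1)d\cdots(d-k+2)}
\eeq
of a polynomial of degree $d$. Take $\phi(x)=f(bx-y)$ and
$d=\lceil 2\pi Cbk^2\rceil$. Each factor in the denominator is at least
$d/2$, so the error is at most $C(\pi Cbk^2/d)^k\leq C2^{-k}$. Thus degree
$O(b\ln^2\frac1\eta)$ gives error $\eta$. The polynomial is bounded by $2C$
on $[-1,1]$. Divide it by $4C$ and apply (T2).
\qed

\section{Traces over Low-Energy Levels}

This section contains the first sub-algorithm. Let $L=\beta H+c$, where $c$
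is a known real number. For $\lambda\in\RR$, let $\calv(\lambda)$ be the
span of the eigenvectors of $L$ with eigenvalue at most $\lambda$.

Each of our registers holds one copy of the system and a small label. Its
state space is $\CC^{r+1}\otimes\CC^{\ns}$, and we write
$\ket{t,v}=\ket{t}\otimes\ket{v}$ for $t\in\{0,1,\ldots,r\}$. The goal is
to occupy all the states $\ket{0,v}$ with $v\in\calv(\lambda)$. The labels
$1,\ldots,r$ serve as reservoirs of fermions. It does not matter which
other states end up occupied.

\begin{claim}\label{cl-fill}
Suppose we know $\lambda$ and a number $m\geq1$ such that
$\dim\calv(\lambda+1)\leq m$. Let $r=\lceil\log_2(12m)\rceil$. There is a
randomized circuit of cost $\tO(\beta\sqrt{\ns m})$ that prepares a Slater
determinant on $p=\tO(m)$ registers, whose projector $Q$ satisfies
\beq
\EE\left[1-\bra{0,v}Q\ket{0,v}\right]\leq\frac{1}{12m}
\label{eq-fill}
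\eeq
for every unit vector $v\in\calv(\lambda)$. The expectation is over the
random choice of circuit.
\end{claim}
\proof
Let $K=\lceil5m\rceil$. If $K>\ns$, use (S4) to occupy all $\ns$ states
$\ket{0,x}$. This costs $\tO(\ns)\leq\tO(\sqrt{\ns m})$, and the left side
of Eq.(\ref{eq-fill}) is zero. From now on assume $K\leq\ns$.

{\it The circuit.} Let $P_K=\sum_{x=0}^{K-1}\ket{x}\bra{x}$, and let
\beq
\calb={\rm span}\{\ket{t,x}:\;1\leq t\leq r,\;0\leq x<K\}\;.
\eeq
Start with the Slater determinant that occupies $\calb$. It has $p=rK$
registers. Draw independent random Clifford unitaries $C_1,\ldots,C_r$. For
$t=1,\ldots,r$, define
\begin{align}
F_t&=1-\sigma\big(r(L-\lambda)-t+1\big)\;,\\
A_t&=F_tC_tP_K\;,\\
X_t&=\ket{0}\bra{t}\otimes A_t+\ket{t}\bra{0}\otimes A_t^\dagger\;,\\
W_t&=e^{-i\tau X_t}\;,\qquad \tau=\frac{\pi}{2}\sqrt{\frac{\ns}{K}}\;.
\end{align}
Apply the same unitary $W=W_1W_2\cdots W_r$ to every register.

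By Claim \ref{cl-filter} and (T1), $X_t$ has an $O(1)$-encoding of cost
$\tO(r\beta)$. By (T4), $W$ costs $\tO(\beta\sqrt{\ns/K})$. There are $rK$
registers, so the total cost is $\tO(\beta\sqrt{\ns m})$.

{\it Following a vacancy backwards.} By (S1), the output has
$Q=WP_\calb W^\dagger$, where $P_\calb$ projects onto $\calb$. Hence
\beq
1-\bra{0,v}Q\ket{0,v}=\big\|(1-P_\calb)W^\dagger\ket{0,v}\big\|^2\;.
\label{eq-vacancy}
\eeq
Define
\beq
\Pi_t=C_tP_KC_t^\dagger\;,\qquad
G_t=\frac{\ns}{K}A_tA_t^\dagger=\frac{\ns}{K}F_t\Pi_tF_t\;.
\eeq
Separating the even and odd powers of $X_t$ in the exponential shows that,
for any vector $u$,
\beq
W_t^\dagger\ket{0,u}=
\ket{0}\otimes\cos\left(\frac{\pi}{2}\sqrt{G_t}\right)u
\;+\;\ket{t}\otimes A_t^\dagger u'
\eeq
for some vector $u'$. The second term lies in $\calb$, because
$A_t^\dagger=P_KC_t^\dagger F_t$. It is left unchanged by $W_s^\dagger$ for
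every $s\neq t$. Since $W^\dagger=W_r^\dagger\cdots W_1^\dagger$, it
follows that $W^\dagger\ket{0,v}$ equals $\ket{0,u_r}$ plus a vector in
$\calb$, where
\beq
u_0=v\;,\qquad u_t=\cos\left(\frac{\pi}{2}\sqrt{G_t}\right)u_{t-1}\;.
\eeq
So the quantity in Eq.(\ref{eq-vacancy}) equals $\|u_r\|^2$.

{\it The filters are nested.} Write $\calv_t=\calv(\lambda+t/r)$. The
operator $F_t$ satisfies $0\leq F_t\leq 1$, acts as the identity on
$\calv_{t-1}$, and has its range in $\calv_t\subseteq\calv(\lambda+1)$. In
particular,
\beq
\tr(F_t^2)\leq m\;.
\label{eq-trF}
\eeq
The Hermitian operator $G_t$ also has its range in $\calv_t$, so every
function of $G_t$ maps $\calv_t$ into itself. By induction,
$u_t\in\calv_t$ for all $t$. Thus $F_tu_{t-1}=u_{t-1}$, and
\beq
(G_t-1)u_{t-1}=F_tY_tu_{t-1}\;,\qquad
\mbox{where } Y_t=\frac{\ns}{K}\Pi_t-1\;.
\eeq
For $x\geq0$, one has
$|\cos(\frac\pi2\sqrt{x})|\leq\frac\pi2|\sqrt{x}-1|\leq\frac\pi2|x-1|$.
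Applying this to the eigenvalues of $G_t$ gives
\beq
\|u_t\|^2\leq\frac{\pi^2}{4}\|(G_t-1)u_{t-1}\|^2
=\frac{\pi^2}{4}\bra{u_{t-1}}Y_tF_t^2Y_t\ket{u_{t-1}}\;.
\label{eq-step}
\eeq

{\it Averaging over $C_t$.} By (T6), $\EE[\Pi_t]=K/\ns$, and
$\EE[\Pi_t\otimes\Pi_t]=a+b\,{\rm SWAP}$ for two numbers $a,b$. Taking the
trace with and without an extra SWAP gives $a\ns+b\ns^2=K$ and
$a\ns^2+b\ns=K^2$. Solving these,
\beq
\frac{\ns^2}{K^2}\,a=\frac{\ns^2-\ns/K}{\ns^2-1}\leq1\;,\qquad
\frac{\ns^2}{K^2}\,b=\frac{\ns(\ns-K)}{K(\ns^2-1)}\leq\frac1K\;.
\eeq
For any fixed operator $X$, we have $\EE[\Pi_tX\Pi_t]=aX+b\,\tr(X)$. If
$X\geq0$, this implies the operator inequality
\beq
\EE[Y_tXY_t]=\frac{\ns^2}{K^2}\big(aX+b\,\tr(X)\big)-X
\;\leq\;\frac{\tr(X)}{K}\;.
\label{eq-moment}
\eeq
The vector $u_{t-1}$ depends only on $C_1,\ldots,C_{t-1}$, so it is
independent of $C_t$. Eqs.(\ref{eq-trF}), (\ref{eq-step}) and
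(\ref{eq-moment}) now give
\beq
\EE\|u_t\|^2\leq\frac{\pi^2m}{4K}\,\EE\|u_{t-1}\|^2
\leq\frac12\,\EE\|u_{t-1}\|^2\;.
\eeq
Therefore $\EE\|u_r\|^2\leq2^{-r}\leq1/(12m)$.
\qed

The nesting is what removes the need for a spectral gap. One round may push
a vacancy into the edge of its filter, where that filter is weak, but the
next filter equals 1 there.

\begin{claim}\label{cl-trace}
Keep the assumptions of Claim \ref{cl-fill}. Let $B$ be a Hermitian
operator whose range lies in $\calv(\lambda)$, and suppose we have an
$\alpha$-encoding of $B$. Then $\tr(B)$ can be estimated to within $\xi$,
with probability at least $3/4$, using one run of the circuit of Claim
\ref{cl-fill}, and
\beq
\tO\left(m+\frac{m\alpha}{\xi}\right)
\label{eq-trace-cost}
\eeq
uses of the encoding of $B$ and further gates.
\end{claim}
\proof
Let $X=\ket{0}\bra{0}\otimes B$. Choose an orthonormal basis
$v_1,\ldots,v_d$ of $\calv(\lambda)$ consisting of eigenvectors of $B$.
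Here $d\leq m$. Extend the vectors $\ket{0,v_i}$ to an orthonormal basis of
the register. All the added vectors are in the kernel of $X$.

Let $\ket{\Psi}$ be the output of Claim \ref{cl-fill}, and expand it in the
corresponding basis of Slater determinants. By (S3), every determinant that
contains all $d$ vectors $\ket{0,v_i}$ is an eigenvector of $\widehat{X}$
with eigenvalue exactly $\tr(B)$. By (S2), applied to
$\ket{0,v_i}\bra{0,v_i}$, the total weight of the determinants that omit
$\ket{0,v_i}$ is $1-\bra{0,v_i}Q\ket{0,v_i}$. Sum this over $i$ and use
Eq.(\ref{eq-fill}). We find that, on average over the random circuit,
$\ket{\Psi}$ has weight at least $11/12$ in the eigenspace
$\widehat{X}=\tr(B)$.

Now run phase estimation \cite{CEMM} on $\ket{\Psi}$ with the unitary
$U=\exp(i\widehat{X}/(m\alpha))$. The wanted eigenphase $\tr(B)/(m\alpha)$
lies in $[-1,1]$. To find it to within $\xi/(m\alpha)$, with failure
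probability at most $1/12$, we need one controlled $U^{2^k}$ for each $k$
with $2^k\leq O(1+m\alpha/\xi)$. Each of these powers factors over the
registers:
\beq
U^{2^k}=\left[\exp\left(\frac{i2^k}{m\alpha}X\right)\right]^{\otimes p}\;.
\eeq
By (T4), one factor takes $\tO(1+2^k/m)$ uses of the encoding of $B$.
Summing over $k$ and over the $p=\tO(m)$ registers gives
Eq.(\ref{eq-trace-cost}). The total failure probability is at most $1/6$,
apart from the negligible implementation error.
\qed

Note that $B$ need not commute with $H$. Note also that the dimension $\ns$
and the precision $\xi$ enter the cost through separate terms.

\section{Thermal Mean Values and Partition Function}

In this section we assume that a number $D$ is known such that
\beq
1\leq D\leq\ns\;,\qquad\|\rho\|\leq\frac1D\;.
\label{eq-promise}
\eeq
The choice $D=1$ is always allowed, and amounts to no assumption. If $E_0$
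is the ground energy, then $1/\|\rho\|=e^{\beta E_0}Z\geq Z$. So any known
lower bound on $Z$ that is at least 1 can also serve as $D$.

We first need $Z$ to within a constant factor. This step is a routine use
of amplitude estimation.

\begin{claim}\label{cl-rough}
At cost $\tO(\beta\sqrt{\ns/D})$, and with $\tO(1)$ qubits, we can find a
number $z$ that satisfies $Z<z<4Z$ with probability at least $9/10$.
\end{claim}
\proof
The function $q(x)=1-\sigma(x)(1-e^{-x/2})$ is tame, positive and
nonincreasing, and it equals $e^{-x/2}$ for $x\geq1$. Let
\beq
J(y)=\tr\{q(\beta H-y)^2\}\;.
\eeq
This is nondecreasing in $y$. For $y\leq\beta E_0-1$, it equals $e^yZ$. At
$y=\beta E_0-1$, its value is $1/(e\|\rho\|)\geq D/e$. Hence, for every $y$,
\beq
\min\{J(y),\,D/e\}=\min\{e^yZ,\,D/e\}\;.
\label{eq-J}
\eeq

The vector $(q(\beta H-y)\otimes1)\ket{\Phi}$ has norm $\sqrt{J(y)/\ns}$.
By Claim \ref{cl-filter} and (T5), we can estimate this norm to within
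$\frac{1}{20}\sqrt{D/\ns}$ at cost $\tO(\beta\sqrt{\ns/D})$. That is
accurate enough to output a true one of the two statements ``$J(y)<D/4$''
and ``$J(y)>D/8$''. By Eq.(\ref{eq-J}), the same statement is true with
$e^yZ$ in place of $J(y)$.

Use this test in a bisection that maintains $e^{y_-}Z<D/4$ and
$e^{y_+}Z>D/8$. Since $\ns e^{-\beta}\leq Z\leq\ns$, we can start from
$y_-=\ln\frac{D}{8\ns}$ and $y_+=\beta+\ln\frac{D}{4\ns}$. After
$O(\ln(2\beta))$ tests, $y_+-y_-\leq\ln2$, and so $D/16<e^{y_-}Z<D/4$.
Output $z=e^{-y_-}D/4$. Taking medians within each test makes the total
failure probability at most $1/10$.
\qed

\begin{claim}[Main result]\label{cl-main}
Assume Eq.(\ref{eq-promise}), and choose any $M$ with
$1\leq M\leq\min(\ns,1/\eps)$. With probability at least $2/3$, we can
calculate estimates $\check{Z}$ and $\check{\Omega}$ such that
\beq
|\check{Z}-Z|\leq\eps Z\;,\qquad
|\check{\Omega}-\tr(\Omega\rho)|\leq\eps\;,
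\eeq
using $\tO(M)$ qubits, at cost
\beq
\tO\left(\frac{\beta}{\eps}\sqrt{\frac{\ns}{\max(D,M)}}\right)\;.
\label{eq-cost}
\eeq
Only $\tO(1/\eps)$ of the queries are to $U_\Omega$.
\end{claim}
\proof
Write $M'=\max(D,M)$. Since $M\leq\min(\ns,1/\eps)$,
\beq
\sqrt{\ns}\leq\sqrt{\ns M}\leq\frac1\eps\sqrt{\frac{\ns}{M}}\;,
\qquad
M\leq\frac1\eps\leq\frac1\eps\sqrt{\frac{\ns}{M}}\;.
\label{eq-absorb}
\eeq
Run Claim \ref{cl-rough}. Its cost is within Eq.(\ref{eq-cost}). This is
clear if $M'=D$, and follows from Eq.(\ref{eq-absorb}) if $M'=M$. Assume
that it succeeds, and set $L=\beta H+\ln z$. Then $e^{-L}=(Z/z)\rho$, so
\beq
\frac14<\tr(e^{-L})<1\;,\qquad L\geq\ln D\;,\qquad
\dim\calv(\lambda)\leq e^{\lambda}\;\mbox{ for all }\lambda\;.
\label{eq-L}
\eeq
The last inequality holds because each eigenvalue of $L$ that is at most
$\lambda$ contributes at least $e^{-\lambda}$ to $\tr(e^{-L})$.

{\it Reduction to one trace.} Let $\mu_\Omega=\tr(\Omega e^{-L})$, and let
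$\mu_1$ be the same quantity for $\Omega=1$. Then $Z=z\mu_1$ and
$\tr(\Omega\rho)=\mu_\Omega/\mu_1$. Suppose we have estimates
$\check\mu_\Omega$ and $\check\mu_1$, each with error at most $\eps/10$.
Then $\check{Z}=z\check\mu_1$ has relative error at most $4\eps/10$.
Because $|\mu_\Omega/\mu_1|\leq1$, the estimate
$\check\Omega=\check\mu_\Omega/\check\mu_1$ has error at most
\beq
\frac{2\eps/10}{1/4-\eps/10}\leq\eps\;.
\eeq
So it is enough to estimate $\mu_\Omega$ to within $\eps/10$ for a general
$\Omega$.

{\it Splitting the spectrum.} Let $j_0=\lfloor\ln D\rfloor$ and
$j_1=\lfloor\ln M'\rfloor$. For integers $j$, define
\beq
R_j=\sigma(L-j+1)\,e^{-L/2}\;,\qquad\Delta_j=R_j^2-R_{j+1}^2\;.
\eeq
Since $L\geq j_0$, we have $R_{j_0}^2=e^{-L}$. Therefore
\beq
\mu_\Omega=\sum_{j=j_0}^{j_1-1}\tr(\Omega\Delta_j)+\tr(\Omega R_{j_1}^2)\;.
\label{eq-split}
\eeq
There are at most $1+\ln\ns$ terms. We estimate each to within
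$\xi=\eps/(10+10\ln\ns)$.

The functions $f_1(x)=\sigma(x)e^{-x/2}$ and
$f_2(x)=[\sigma(x)^2-\sigma(x-1)^2]e^{-x}$ are tame, and
\beq
R_j=e^{(1-j)/2}f_1(L-j+1)\;,\qquad\Delta_j=e^{1-j}f_2(L-j+1)\;.
\eeq
By Claim \ref{cl-filter}, $R_j$ has an $O(e^{-j/2})$-encoding and
$\Delta_j$ has an $O(e^{-j})$-encoding, each of cost $\tO(\beta)$.

{\it The heavy levels.} The sum in Eq.(\ref{eq-split}) is empty unless
$M'=M$, so assume this, and fix $j_0\leq j<j_1$. The function $f_2$
vanishes for $x\geq2$, so the range of $\Delta_j$ lies in $\calv(j+1)$. The
operator $S_j=1-\sigma(L-j-1)$ acts as the identity on $\calv(j+1)$ and has
its range in $\calv(j+2)$. Define
\beq
B_j=\frac12\left(S_j\Omega\Delta_j+\Delta_j\Omega S_j\right)\;.
\eeq
Then $B_j$ is Hermitian, and its range lies in $\calv(j+2)$. Since
$S_j\Delta_j=\Delta_jS_j=\Delta_j$, we have
$\tr(B_j)=\tr(\Omega\Delta_j)$. By (T1), $B_j$ has an $\alpha$-encoding
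with $\alpha=O(e^{-j})$, which costs $\tO(\beta)$ and queries $U_\Omega$
twice.

Apply Claim \ref{cl-trace} with $\lambda=j+2$ and $m=e^{j+3}$. This $m$ is
allowed by Eq.(\ref{eq-L}). It satisfies $m\leq e^2M$ and $m\alpha=O(1)$.
The estimate therefore uses $\tO(M)$ qubits, and costs
\beq
\tO\left(\beta\sqrt{\ns M}+\beta M+\frac{\beta}{\eps}\right)\;.
\eeq
By Eq.(\ref{eq-absorb}), this is within Eq.(\ref{eq-cost}). The number of
queries to $U_\Omega$ is $\tO(M+1/\eps)=\tO(1/\eps)$.

{\it The light levels.} Let
$\ket{\varphi}=\sqrt{\ns}\,(R_{j_1}\otimes1)\ket{\Phi}$. Then
\beq
\|\varphi\|^2=\tr(R_{j_1}^2)\leq\tr(e^{-L})<1\;,\qquad
\bra{\varphi}\Omega\otimes1\ket{\varphi}=\tr(\Omega R_{j_1}^2)\;.
\eeq
Consider the operator $T=\ket{\varphi}\bra{0}$ on $2\nb$ qubits. It is
$\sqrt{\ns}$ times the product of $R_{j_1}\otimes1$, a circuit that
prepares $\ket{\Phi}$, and $\ket{0}\bra{0}$. Since $e^{j_1}>M'/e$, (T1)
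gives an $O(\sqrt{\ns/M'})$-encoding of $T$ of cost $\tO(\beta)$. But
$\|T\|<1$, so (T3) gives a 2-encoding of $T$ of cost
$\tO(\beta\sqrt{\ns/M'})$. With one query to $U_\Omega$, we get a
4-encoding of
\beq
T^\dagger(\Omega\otimes1)T=\tr(\Omega R_{j_1}^2)\,\ket{0}\bra{0}\;.
\eeq
By (T5), $O(1/\xi)$ uses of this encoding estimate $\tr(\Omega R_{j_1}^2)$
to within $\xi$. The cost is that of Eq.(\ref{eq-cost}), with $\tO(1/\eps)$
queries to $U_\Omega$ and $\tO(1)$ qubits.

Finally, take medians so that the $O(\nb)$ estimates needed for
$\mu_\Omega$ and $\mu_1$ are all accurate, except with total probability
$1/10$. They are made one after another and can reuse the same qubits.
Together with Claim \ref{cl-rough}, the success probability is at least
$4/5$, apart from the negligible implementation error.
\qed

Three scenarios are worth recording.

\begin{enumerate}
\item[(a)] {\it Nothing is known about the spectrum.} Take $D=1$ and
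$M=\min(\ns,1/\eps)$. The cost is $\tO(\beta\sqrt{\ns/\eps}+\beta/\eps)$,
as announced in Eq.(\ref{eq-main}).

\item[(b)] {\it Memory is limited.} With room for $\tO(M)$ qubits, where
$M\leq\min(\ns,1/\eps)$, the cost is
$\tO(\frac{\beta}{\eps}\sqrt{\ns/M})$. So a factor of $M$ in memory buys a
factor of $\sqrt{M}$ in the total number of gates.

\item[(c)] {\it The inputs are given as in the thermal scenarios of
Ref.\cite{Tuc}.} Suppose we have efficient circuits for $e^{iHt}$, and that
$\Omega$ has an efficiently implementable eigenbasis and efficiently
computable eigenvalues. A logarithmic number of controlled uses of
$e^{\pm iH/2}$ gives an $O(1)$-encoding of $H$ (Ref.\cite{GSLW},
Corollary 71), and the constant can be absorbed into $\beta$. A rotation
controlled by the eigenvalue gives an encoding of $\Omega$. So Claim
\ref{cl-main} applies. It also gives $\tr\{g(H)\rho\}$ whenever we have an
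$O(1)$-encoding of $g(H)$.
\end{enumerate}

\section{Optimality}

The best choice of $M$ in Claim \ref{cl-main} gives the cost
$\tO(\frac\beta\eps\sqrt{\ns/M_*})$, where
\beq
M_*=\min\{\ns,\;\max(D,1/\eps)\}\;.
\eeq
We now show that no algorithm does substantially better. Since
$\|\rho\|\leq e^{\beta}/\ns$ always holds, nothing is lost by assuming
$D\geq\ns e^{-\beta}$. The proof is the adversary argument of
Ref.\cite{Amb} for the counting problem of Ref.\cite{NW}, adapted to
oracles that differ only weakly.

\begin{claim}\label{cl-lower}
Let $\max(1,\ns e^{-\beta})\leq D\leq\ns/2$. Let $\Omega$ be $+1$ on the
first half of the computational basis and $-1$ on the second half. Suppose
an algorithm, given any 1-encoding of any $H$ with $0\leq H\leq1$ and
$\|\rho\|\leq1/D$, estimates $Z$ to relative error $\eps$ with probability
at least $2/3$. Then in the worst case it makes at least
\beq
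\frac{c}{\ln(2\ns)}\;\frac{\beta}{\eps}\sqrt{\frac{\ns}{M_*}}
\eeq
queries to $U_H$, where $c>0$ is an absolute constant. The same holds for
estimating $\tr(\Omega\rho)$ to additive error $\eps$. Both bounds hold
even if $H$ is promised to be diagonal with $Z\geq D$.
\end{claim}
\proof
Fix $0<h\leq1$. For a nonempty set $S$ of basis states, let $H_S$ be
diagonal, with energy $E_x=0$ for $x\in S$ and $E_x=h$ otherwise. Note that
$\|\rho\|=1/Z$ for these Hamiltonians. Use the self-inverse encoding
\beq
U_S=\sum_x
\begin{bmatrix}E_x&\sqrt{1-E_x^2}\\ \sqrt{1-E_x^2}&-E_x\end{bmatrix}
\otimes\ket{x}\bra{x}\;.
\eeq
The $2\times2$ blocks for $E_x=0$ and $E_x=h$ differ by at most $\sqrt2h$
in norm.

We may take the algorithm to be unitary until its final measurement. Let
$\psi_S$ be its state on input $S$ just before some query. Let $a_x(S)$ be
the norm of the part of $\psi_S$ whose query register holds $x$, so that
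$\sum_xa_x(S)^2=1$. If $S\subset S'$, the query changes
$\langle\psi_S|\psi_{S'}\rangle$ by at most
\beq
\sqrt2\,h\sum_{x\in S'\setminus S}a_x(S)\,a_x(S')\;.
\label{eq-progress}
\eeq
Other gates do not change this inner product. It starts at 1. If the
algorithm distinguishes $S$ from $S'$ with probability $2/3$, it must end
with modulus at most $2\sqrt2/3<1$.

Let $k=\lceil2D+1/\eps\rceil$. Then $k\leq4\max(D,1/\eps)$. We will also
use $\frac{1+\eps}{1-\eps}\leq1+2.2\eps$.

{\it Case 1: $k\leq\ns/4$.} Here $k\leq4M_*$. Set
$h=\frac1\beta\ln(1+\ns/k)$. We have $h\leq1$, because
$\ns/k\leq e^\beta/2\leq e^\beta-1$. For a subset $S$ of the first half of
the basis with $s\geq k$ elements, a direct calculation gives
\beq
Z=\frac{\ns(s+k)}{\ns+k}\geq k\geq D\;,\qquad
\tr(\Omega\rho)=\frac{s}{s+k}\;.
\eeq
So the promise holds. Let $t=\lceil13\eps k\rceil$. Since $\eps k\geq1$, we
have $t\leq14\eps k\leq k$. As $s$ goes from $k$ to $k+t$, $Z$ grows by the
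factor $1+t/(2k)\geq1+6\eps$, and $\tr(\Omega\rho)$ grows by
$t/(4k+2t)\geq t/(6k)>2\eps$. Either estimate therefore distinguishes the
two sizes.

Choose a uniformly random pair $S\subset S'$ of subsets of the first half,
with sizes $k$ and $k+t$. Given $S$, any particular $x$ belongs to
$S'\setminus S$ with probability at most $t/(\ns/2-k)\leq4t/\ns$. Given
$S'$, it does so with probability at most $t/k$. By the Cauchy--Schwarz
inequality, the mean of Eq.(\ref{eq-progress}) is at most
\beq
\sqrt2\,h\sqrt{\frac{4t}{\ns}}\sqrt{\frac{t}{k}}
\;\leq\;28\sqrt2\;h\,\eps\sqrt{\frac{k}{\ns}}\;.
\eeq
The mean inner product must change by a constant. So the number of queries
is at least a constant times $\sqrt{\ns/k}/(h\eps)$. The claim follows,
since $h\leq\ln(2\ns)/\beta$ and $k\leq4M_*$.

{\it Case 2: $k>\ns/4$.} Here $M_*>\ns/16$, so a lower bound of order
$\beta/\eps$ is enough. Set $h=5\eps/\beta$. Let $S$ be the first half of
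the basis, and let $S'$ be the whole basis. Both inputs have
$Z\geq\ns/2\geq D$. Their partition functions differ by the factor
$1+\tanh(5\eps/2)$, and their mean values differ by $\tanh(5\eps/2)$. Since
$\tanh(5\eps/2)\geq2.4\eps$, either estimate distinguishes them.
Eq.(\ref{eq-progress}) is at most $\sqrt2h$, so the number of queries is at
least a constant times $1/h=\beta/(5\eps)$.
\qed

\section{Comparisons with Earlier Work}

The algorithm of Ref.\cite{Tuc} estimates diagonal elements of
$e^{-\beta H}$ and feeds them to a quantum Markov chain sampler. Its cost
depends on the gap of that chain, and on errors that are not bounded there.
Claim \ref{cl-main} covers its thermal scenarios with full error bounds,
and does not need the eigenbasis of $\Omega$.

Poulin and Wocjan \cite{PW} obtained the factor $\sqrt{\ns/Z}$, with a
$1/\eps^2$ dependence on the error. Better spectral filters and amplitude
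estimation \cite{CS,AGGW} led to the cost
$\tO(\frac\beta\eps\sqrt{\ns/Z})$, which Bravyi et al.\ \cite{BCGW}
achieved with very few ancillas. This is essentially the case $M=1$ of
Claim \ref{cl-main}, and our treatment of the light levels is the same
method. Claim \ref{cl-main} gains a factor of $\sqrt{M_*/D}$ over it, up to
logarithms. In the worst case this factor is $\min(\ns,1/\eps)^{1/2}$. For
example, with no promise and $\eps=\ns^{-1/2}$, the cost falls from
$\tO(\beta\ns)$ to $\tO(\beta\ns^{3/4})$. Chia et al.\ \cite{CHLS} give a
$2^{\nb/2}{\rm poly}(\nb)$ time algorithm for inverse polynomial $\eps$,
and show that its exponent is optimal for local Hamiltonians under a
fine-grained complexity hypothesis. Our gain is in the dependence on
$\eps$, so it is consistent with their lower bound.

Classically, Hutch++ \cite{Hutch} removes a low-rank part of a matrix by
random sketching, and lowers the number of matrix-vector products in trace
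estimation from $1/\eps^2$ to $1/\eps$. Ref.\cite{BCGW} combines it with
compression by random Clifford unitaries, and gets a classical running time
$\tO(\beta\ns/\eps)$ for local Hamiltonians when $\ns\geq1/\eps^3$. Thus
the best classical and quantum algorithms had the same dependence on
$\eps$. Eq.(\ref{eq-main}) gives a quadratic speedup in both $\ns$ and
$1/\eps$ in that range. Our use of random Clifford subspaces follows
Ref.\cite{BCGW}.

The closest quantum result is that of van Apeldoorn, Gribling and Nieuwboer
\cite{AGN}. They sum $\ns$ nonnegative numbers to relative error $\eps$
with $O(\sqrt{\ns/\eps})$ queries to their binary digits. They find the
largest entries, add them classically, and apply amplitude estimation to
the rest. This already gives the $\sqrt{\ns/\eps}$ scaling for a classical
Hamiltonian whose energies can be looked up. For a general $H$, the heavy
levels have no classical addresses, and their energies cannot be read in
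one query. Claims \ref{cl-fill} and \ref{cl-trace} replace those two steps.

Antisymmetric states have been used for related purposes before. Agerskov
and Splittorff \cite{AS} apply phase estimation to the totally
antisymmetric state of $\ns$ registers in order to find the determinant of
a unitary. Claim \ref{cl-trace} applies that idea to an unknown subspace,
with only $\tO(m)$ registers. In classical variational Monte Carlo, a
determinant of several copies of a system is used to represent a low-energy
subspace \cite{Pfau,KGV}. Each rotation $W_t$ in Claim \ref{cl-fill} is a
many-dimensional form of continuous-time Grover search \cite{FG}. We do not
know of an earlier construction that fills an ungapped low-energy subspace
at the cost given in Claim \ref{cl-fill}.

Another line of work assumes that thermal states are easy to prepare. Wang,
Stilck Fran\c{c}a and Slezak \cite{WFS} estimate $\ln Z$ with a number of
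calls to a purified Gibbs state oracle proportional to $1/\eps$. They also
prove a lower bound of order $\beta/\eps$ on queries to $U_H$, which
corresponds to Case 2 of Claim \ref{cl-lower}. Jiang, Leng and Lin
\cite{JLL} reduce the cost of mean values by following a single trajectory
of a Gibbs sampler. When a fast sampler exists, such methods are far cheaper
than ours, whose cost is in general exponential in $\nb$. Our result
concerns arbitrary Hamiltonians.

The improvement has limits. It appears only when $D<1/\eps$, that is, at
low temperature or high precision. Claim \ref{cl-lower} shows that this
restriction is unavoidable. We have not optimized the logarithmic factors,
which include powers of $\nb$, so the gain is guaranteed only once $M_*/D$
exceeds a fixed power of $\ln(\ns\beta/\eps)$. Finally, the full speedup
uses $\tO(\min(\ns,1/\eps))$ qubits. Claim \ref{cl-lower} places no
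restriction on memory, and we do not know whether the tradeoff in scenario
(b) is the best possible.

\begin{thebibliography}{99}

\bibitem{Tuc} R.R. Tucci, ``Use of Quantum Sampling to Calculate Mean
Values of Observables and Partition Function of a Quantum System'', arXiv
preprint, December 2009.

\bibitem{AGGW} J. van Apeldoorn, A. Gily\'en, S. Gribling, R. de Wolf,
``Quantum SDP-solvers: better upper and lower bounds'', Quantum 4, 230
(2020).

\bibitem{BCGW} S. Bravyi, A. Chowdhury, D. Gosset, P. Wocjan, ``On the
complexity of quantum partition functions'', arXiv:2110.15466.

\bibitem{Hutch} R.A. Meyer, C. Musco, C. Musco, D.P. Woodruff, ``Hutch++:
optimal stochastic trace estimation'', arXiv:2010.09649.

\bibitem{AGN} J. van Apeldoorn, S. Gribling, H. Nieuwboer, ``Basic quantum
subroutines: finding multiple marked elements and summing numbers'',
arXiv:2302.10244.

\bibitem{GSLW} A. Gily\'en, Y. Su, G.H. Low, N. Wiebe, ``Quantum singular
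value transformation and beyond'', STOC 2019. Numbering as in the full
version, arXiv:1806.01838.

\bibitem{LC} G.H. Low, I.L. Chuang, ``Hamiltonian simulation by
qubitization'', Quantum 3, 163 (2019).

\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, A. Tapp, ``Quantum
amplitude amplification and estimation'', Contemp. Math. 305, 53 (2002).

\bibitem{KS} R. Koenig, J.A. Smolin, ``How to efficiently select an
arbitrary Clifford group element'', J. Math. Phys. 55, 122202 (2014).

\bibitem{DCEL} C. Dankert, R. Cleve, J. Emerson, E. Livine, ``Exact and
approximate unitary 2-designs and their application to fidelity
estimation'', Phys. Rev. A 80, 012304 (2009).

\bibitem{Berry} D.W. Berry et al., ``Improved techniques for preparing
eigenstates of fermionic Hamiltonians'', arXiv:1711.10460.

\bibitem{Cheney} E.W. Cheney, {\it Introduction to Approximation Theory}
(McGraw-Hill, 1966).

\bibitem{CEMM} R. Cleve, A. Ekert, C. Macchiavello, M. Mosca, ``Quantum
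algorithms revisited'', Proc. R. Soc. Lond. A 454, 339 (1998).

\bibitem{Amb} A. Ambainis, ``Quantum lower bounds by quantum arguments'',
J. Comput. Syst. Sci. 64, 750 (2002).

\bibitem{NW} A. Nayak, F. Wu, ``The quantum query complexity of
approximating the median and related statistics'', STOC 1999.

\bibitem{PW} D. Poulin, P. Wocjan, ``Sampling from the thermal quantum
Gibbs state and evaluating partition functions with a quantum computer'',
arXiv:0905.2199.

\bibitem{CS} A.N. Chowdhury, R.D. Somma, ``Quantum algorithms for Gibbs
sampling and hitting-time estimation'', Quantum Inf. Comput. 17, 41 (2017).

\bibitem{CHLS} N.-H. Chia, A. Hasegawa, F. Le Gall, Y.-C. Shen,
``Fine-grained complexity for quantum problems from size-preserving
circuit-to-Hamiltonian constructions'', arXiv:2602.14379.

\bibitem{AS} J. Agerskov, K. Splittorff, ``Quantum determinant
estimation'', arXiv:2504.07497.

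\bibitem{Pfau} D. Pfau, S. Axelrod, H. Sutterud, I. von Glehn, J.S.
Spencer, ``Accurate computation of quantum excited states with neural
networks'', Science 385, eadn0137 (2024).

\bibitem{KGV} A. Kahn, L. Gravina, F. Vicentini, ``Variational subspace
methods and application to improving variational Monte Carlo dynamics'',
arXiv:2507.08930.

\bibitem{FG} E. Farhi, S. Gutmann, ``Analog analogue of a digital quantum
computation'', Phys. Rev. A 57, 2403 (1998).

\bibitem{WFS} Y. Wang, D. Stilck Fran\c{c}a, S. Slezak, ``Improved adaptive
estimation of quantum partition functions with Heisenberg scaling'',
arXiv:2610.06197.

\bibitem{JLL} J. Jiang, J. Leng, L. Lin, ``Predicting properties of quantum
thermal states from a single trajectory'', arXiv:2602.12539.

\end{thebibliography}

\end{document}
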